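# A SHORT PROOF OF THE VARIANCE-OPTIMAL HEDGING FORMULAS FOR PROCESSES WITH STATIONARY INDEPENDENT INCREMENTS

Claude

*Autonomous unpublished manuscript*

Hubalek, Kallsen and Krawczyk expressed the variance-optimal hedge of a European claim, and its error, through the moment or cumulant generating function of a log price with stationary independent increments. We give a short, self-contained proof of their formulas in discrete and continuous time, under the original hypotheses. After a linear change of variables, terminal wealth depends isometrically on the trader's decisions. The hedge can then be read off from one mixed moment, and the error follows from Pythagoras' theorem. Neither a Föllmer–Schweizer decomposition nor a stochastic Fubini theorem is needed.

**1. Introduction.** In an incomplete market the seller of an option cannot remove all risk by trading in the stock. A classical response is to make the remaining risk small in the mean-square sense. Write $H$ for the discounted payoff and $G_T(\theta)$ for the gains of a strategy $\theta$ in the discounted stock $S$. One then minimizes

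$$E\big((c+G_T(\theta)-H)^2\big) \tag{1}$$

over endowments $c\in\mathbb R$ and admissible $\theta$. Hubalek, Kallsen and Krawczyk [10] solved this problem explicitly when $\log S$ has stationary independent increments and $H$ is a mixture of powers $S_T^z$. Our aim is a simpler proof of their result, namely Theorems 2.1, 2.2, 3.1 and 3.2 of [10].

The original proof constructs the Föllmer–Schweizer decomposition of each power and integrates it over $z$. In continuous time this requires growth estimates for the cumulant function and a stochastic Fubini theorem. Optimality and the size of the error are then imported from Schweizer [14, 15], and uniqueness from the theory of $\mathcal E$-martingales. Goutte, Oudjane and Russo [9] treat nonstationary increments along the same route. The general theories in [4] and [12] offer alternatives, but to apply them one must still identify the option's value process as a semimartingale and compute its covariations. Černý obtains the discrete-time solution by dynamic programming [1] and, for a call, the continuous-time formulas as limits [2].

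Matters are much easier if $S$ is a martingale. Then $(c,\theta)\mapsto c+G_T(\theta)$ is an isometry, and the optimal hedge is the image of $H$ under its adjoint (cf. [5, 7]). In the present model this property survives a drift, provided that the right coordinates are used. With $W=c+G(\theta)$ and a suitable constant $\lambda$, we describe a strategy by

$$u=\theta S_-+\lambda W_-.$$

The map $U:(c,u)\mapsto W_T$ is an isometry for an exponentially weighted $L^2$-norm. Hence the optimal pair is $U^*H$, and the minimum of (1) is $E(H^2)-\|U^*H\|^2$. To find $U^*S_T^z$ we only have to compute $E(W_TS_T^z)$, which solves a scalar linear equation. Since $U^*$ is a contraction, the bounds needed for integrating over $z$ come for free.

Several ingredients are borrowed. The reduction to powers is the idea of [10]. Differential equations for mixed second moments were used to verify optimality by Duffie and Richardson [6] and in [14]. The substitution leading to $u$ is the completion of squares familiar from linear-quadratic control. It is also closely related to the numeraire change of Gouriéroux, Laurent and Pham [8] (see also [3]), although we change neither numeraire nor measure and need no positivity condition. What we add is the use of the isometry and its adjoint in place of any decomposition of the claim. We are not aware of an earlier proof of this kind.

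Section 2 treats discrete time. The saving there is modest, but the mechanism is easy to see. Section 3 treats continuous time and can be read independently, apart from the description of the claim. Both sections rely on a Hilbert space lemma, which is proved in the Appendix. Conventions and basic facts from stochastic calculus are those of [11].

**2. Discrete time.** On a filtered probability space $(\Omega,\mathcal F,(\mathcal F_n)_{n=0,\dots,N},P)$, let $X$ be a real adapted process with $X_0=0$. Its increments $\Delta X_n$ are identically distributed, and $\Delta X_n$ is independent of $\mathcal F_{n-1}$. The stock is $S_n=S_0e^{X_n}$ with a constant $S_0>0$. We write $m(z):=E(e^{zX_1})$ and assume $m(1)^2<m(2)<\infty$.

The claim is $H=f(S_N)$, where $f:(0,\infty)\to\mathbb R$ satisfies

$$f(s)=\int s^z\,\Pi(dz). \tag{2}$$

Here $\Pi$ is a finite complex measure on a strip $\Sigma:=\{z\in\mathbb C:R'\le\Re(z)\le R\}$ such that $e^{2R'X_1}$ and $e^{2RX_1}$ are integrable. Since $|s^z|^2\le s^{2R'}+s^{2R}$ on $\Sigma$, the powers $S_N^z$, $z\in\Sigma$, are bounded in $L^2(P)$. By the Cauchy–Schwarz inequality, $m(z)$, $m(z+1)$ and $m(y+z)$ are defined and bounded for $y,z\in\Sigma$.

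The set $\Theta$ of *admissible* strategies consists of the predictable $\theta$ for which all $G_n(\theta):=\sum_{j=1}^n\theta_j\Delta S_j$ are square-integrable. A *variance-optimal hedge* is a minimizer $(V_0,\phi)\in\mathbb R\times\Theta$ of (1), with $N$ in place of $T$.

THEOREM 2.1. *Put*

$$g(z):=\frac{m(z+1)-m(1)m(z)}{m(2)-m(1)^2},\qquad h(z):=m(z)-(m(1)-1)g(z),\qquad \lambda:=\frac{m(1)-1}{m(2)-2m(1)+1},$$

$$H_n:=\int S_n^zh(z)^{N-n}\,\Pi(dz),\qquad \xi_n:=\int S_{n-1}^{z-1}g(z)h(z)^{N-n}\,\Pi(dz).$$

*There is an almost surely unique variance-optimal hedge. It is determined by $V_0=H_0$ and*

$$\phi_n=\xi_n+\frac{\lambda}{S_{n-1}}\big(H_{n-1}-V_0-G_{n-1}(\phi)\big). \tag{3}$$

*If the endowment $c$ is prescribed, the unique optimal strategy is given by (3) with $c$ in place of $V_0$.*

THEOREM 2.2. *The minimum of (1) is $J_0:=\iint J_0(y,z)\,\Pi(dy)\Pi(dz)$, where*

$$a(y,z):=h(y)h(z)\frac{m(2)-m(1)^2}{m(2)-2m(1)+1},$$

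$$b(y,z):=m(y+z)-m(y)m(z)-(m(2)-m(1)^2)g(y)g(z),$$

$$J_0(y,z):=\begin{cases}S_0^{y+z}\,b(y,z)\,\dfrac{a(y,z)^N-m(y+z)^N}{a(y,z)-m(y+z)},&a(y,z)\ne m(y+z),\\[2mm] S_0^{y+z}\,b(y,z)\,N\,m(y+z)^{N-1},&a(y,z)=m(y+z).\end{cases}$$

REMARK 2.1. Multiplying out $g(y)g(z)$ gives the form of $b$ that appears in [10]. Since $c$ is unrestricted, the optimal hedging error has mean zero, so $J_0$ is also its variance.

We turn to the proofs. Denote the returns by $r_n:=e^{\Delta X_n}-1$ and set

$$\sigma^2:=E(r_n^2)=m(2)-2m(1)+1,\qquad q:=E\big((1-\lambda r_n)^2\big)=\frac{m(2)-m(1)^2}{\sigma^2}.$$

Both numbers are positive. The constant $\lambda=E(r_n)/\sigma^2$ is the one that makes $1-\lambda r_n$ orthogonal to $r_n$. For $(c,\theta)\in\mathbb R\times\Theta$, put

$$W_n:=c+G_n(\theta),\qquad u_n:=\theta_nS_{n-1}+\lambda W_{n-1}, \tag{4}$$

so that

$$W_n=W_{n-1}(1-\lambda r_n)+u_nr_n,\qquad W_0=c. \tag{5}$$

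Let $\mathcal K$ be the space of pairs $x=(c,u)$, where $c\in\mathbb R$ and $u$ is predictable and square-integrable. Its inner product is

$$\langle x,x'\rangle:=q^Ncc'+\sigma^2\sum_{n=1}^Nq^{N-n}E(u_nu_n').$$

This is the $L^2$-space of a finite measure on the predictable sets of $\Omega\times\{1,\dots,N\}$, with one extra atom that carries $c$. We extend $\langle\cdot,\cdot\rangle$ bilinearly, without conjugation, to complex pairs.

LEMMA 2.1. *The map $(c,\theta)\mapsto(c,u)$ is a linear bijection from $\mathbb R\times\Theta$ onto $\mathcal K$.*

PROOF. By independence, $E((\theta_n\Delta S_n)^2)=\sigma^2E((\theta_nS_{n-1})^2)$. So a predictable $\theta$ is admissible if and only if every $\theta_nS_{n-1}$ is square-integrable, and then $(c,u)\in\mathcal K$. Conversely, given $(c,u)\in\mathcal K$, recursion (5) determines a square-integrable adapted process $W$, and (4) then determines $\theta\in\Theta$. □

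We may therefore define a linear map $U:\mathcal K\to L^2(P)$ by $Ux:=W_N$. For $z\in\Sigma$, let

$$\delta(z):=g(z)+\lambda h(z),\qquad x(z):=\Big(S_0^zh(z)^N,\ \big(\delta(z)h(z)^{N-n}S_{n-1}^z\big)_{n=1,\dots,N}\Big).$$

PROPOSITION 2.1. *For $x\in\mathcal K$ and $z\in\Sigma$,*

$$E((Ux)^2)=\|x\|^2,\qquad E(S_N^z\,Ux)=\langle x(z),x\rangle.$$

PROOF. By their definition, $h(z)$ and $g(z)$ are the coefficients in the linear regression of $e^{z\Delta X_n}$ on $1$ and $r_n$. The orthogonal projection of $e^{z\Delta X_n}$ on the span of these two variables is thus

$$h(z)+g(z)r_n=h(z)(1-\lambda r_n)+\delta(z)r_n. \tag{6}$$

The variables $1-\lambda r_n$ and $r_n$ are orthogonal, with second moments $q$ and $\sigma^2$. Hence $E(e^{z\Delta X_n}(1-\lambda r_n))=qh(z)$ and $E(e^{z\Delta X_n}r_n)=\sigma^2\delta(z)$. From (5) and independence we get

$$E(W_n^2)=qE(W_{n-1}^2)+\sigma^2E(u_n^2),$$

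$$E(W_nS_n^z)=qh(z)E(W_{n-1}S_{n-1}^z)+\sigma^2\delta(z)E(u_nS_{n-1}^z).$$

Iterating these recursions gives the two formulas. □

PROOF OF THEOREMS 2.1 AND 2.2. Since $g$ and $h$ are bounded on $\Sigma$, the integrals $H_n$ and $\xi_n$ exist, and

$$\int x(z)\,\Pi(dz)=\big(H_0,\ (\xi_nS_{n-1}+\lambda H_{n-1})_{n=1,\dots,N}\big).$$

By Proposition 2.1, Lemma A.1 applies with $Y(z)=S_N^z$. It shows that this pair belongs to $\mathcal K$ and that, for all $(c,\theta)\in\mathbb R\times\Theta$,

$$E\big((c+G_N(\theta)-H)^2\big)=J+q^N(c-H_0)^2+\sigma^2\sum_{n=1}^Nq^{N-n}E\big((u_n-\xi_nS_{n-1}-\lambda H_{n-1})^2\big), \tag{7}$$

where $J:=\iint\big(E(S_N^{y+z})-\langle x(y),x(z)\rangle\big)\Pi(dy)\Pi(dz)$. By Lemma 2.1, for each $c$ exactly one admissible strategy makes the sum in (7) vanish. By (4), it is the solution of (3) with $c$ in place of $V_0$. The best endowment is $c=H_0$. This proves Theorem 2.1 and shows that the minimum is $J$.

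To evaluate $J$, write $a=a(y,z)=qh(y)h(z)$ and $\Gamma:=\sum_{n=1}^Na^{N-n}m(y+z)^{n-1}$. Then

$$\langle x(y),x(z)\rangle=S_0^{y+z}\big(a^N+\sigma^2\delta(y)\delta(z)\Gamma\big),\qquad m(y+z)^N-a^N=(m(y+z)-a)\Gamma.$$

The integrand of $J$ is therefore $S_0^{y+z}\big(m(y+z)-a-\sigma^2\delta(y)\delta(z)\big)\Gamma$. Now $a+\sigma^2\delta(y)\delta(z)$ is the expected product of the projections (6) for $y$ and $z$. Computed as the product of the means plus the covariance, it equals $m(y)m(z)+(m(2)-m(1)^2)g(y)g(z)$. So the integrand is $S_0^{y+z}b(y,z)\Gamma=J_0(y,z)$. □

**3. Continuous time.** Now let $X$ be a real Lévy process on $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},P)$. That is, $X$ is adapted and càdlàg, $X_0=0$, and $X_t-X_s$ is independent of $\mathcal F_s$ with a law depending only on $t-s$. The filtration may be larger than the one generated by $X$. The cumulant generating function $\kappa$ is the continuous function on $D:=\{z\in\mathbb C:E(e^{\Re(z)X_1})<\infty\}$ with $E(e^{zX_t})=e^{t\kappa(z)}$ (cf. [13], Theorem 25.17).

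The stock is $S_t=S_0e^{X_t}$ with a constant $S_0>0$. We assume $2\in D$ and

$$\sigma^2:=\kappa(2)-2\kappa(1)\neq0.$$

Then $\sigma^2>0$ by Jensen's inequality. The claim is $H=f(S_T)$ with real-valued $f$ as in (2) and $2R',2R\in D$. As before, the powers $S_T^z$, $z\in\Sigma$, are bounded in $L^2(P)$, and $z$, $z+1$ and $y+z$ lie in $D$ for $y,z\in\Sigma$.

With $G_t(\theta):=\int_0^t\theta_s\,dS_s$, the admissible strategies are

$$\Theta:=\{\theta\in L(S):G(\theta)\in\mathcal H^2\}.$$

Here $G(\theta)\in\mathcal H^2$ means that $G(\theta)$ is a special semimartingale whose canonical decomposition $M'+A'$ satisfies $E([M',M']_T+\operatorname{var}(A')_T^2)<\infty$, where $\operatorname{var}$ denotes total variation. Strategies that agree $(P\otimes dt)$-almost everywhere are identified, and equations between strategies are understood in this sense.

THEOREM 3.1. *Put*

$$\gamma(z):=\frac{\kappa(z+1)-\kappa(z)-\kappa(1)}{\sigma^2},\qquad \eta(z):=\kappa(z)-\kappa(1)\gamma(z),\qquad\lambda:=\frac{\kappa(1)}{\sigma^2},$$

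$$H_t:=\int S_t^ze^{\eta(z)(T-t)}\,\Pi(dz),\qquad \xi_t:=\int S_{t-}^{z-1}\gamma(z)e^{\eta(z)(T-t)}\,\Pi(dz).$$

*These integrals converge absolutely for $t\le T$ and for $t<T$, respectively. There is a unique variance-optimal hedge. It consists of $V_0=H_0$ and the unique solution $\phi\in\Theta$ of*

$$\phi_t=\xi_t+\frac{\lambda}{S_{t-}}\big(H_{t-}-V_0-G_{t-}(\phi)\big). \tag{8}$$

*If the endowment $c$ is prescribed, the unique optimal strategy is given by (8) with $c$ in place of $V_0$.*

THEOREM 3.2. *The minimum of (1) is $J_0:=\iint J_0(y,z)\,\Pi(dy)\Pi(dz)$, where*

$$\alpha(y,z):=\eta(y)+\eta(z)-\frac{\kappa(1)^2}{\sigma^2},\qquad \beta(y,z):=\kappa(y+z)-\kappa(y)-\kappa(z)-\sigma^2\gamma(y)\gamma(z),$$

$$J_0(y,z):=\begin{cases}S_0^{y+z}\,\beta(y,z)\,\dfrac{e^{\alpha(y,z)T}-e^{\kappa(y+z)T}}{\alpha(y,z)-\kappa(y+z)},&\alpha(y,z)\ne\kappa(y+z),\\[2mm] S_0^{y+z}\,\beta(y,z)\,T\,e^{\kappa(y+z)T},&\alpha(y,z)=\kappa(y+z).\end{cases}$$

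The proofs follow the plan of Section 2, with differential equations in place of recursions. The model enters only through the identity

$$E(S_t^y\mid\mathcal F_s)=S_s^y\,e^{\kappa(y)(t-s)},\qquad s\le t,\ y\in D. \tag{9}$$

Let $\mathcal L$ be the space of predictable processes $p$ with $\int_0^TE(p_t^2)\,dt<\infty$. A càdlàg path has only countably many jumps, so under $dt$-integrals we pass freely between a process and its left limit.

The first lemma identifies $\Theta$. It is known (cf. [10], Lemma 3.1), and we include the proof for completeness.

LEMMA 3.1. *A predictable $\theta$ is admissible if and only if $\theta S_-\in\mathcal L$. In this case*

$$E(G_t(\theta)^2)\le C\int_0^tE(\theta_s^2S_{s-}^2)\,ds,\qquad C:=2\sigma^2+2\kappa(1)^2T. \tag{10}$$

PROOF. By (9), the processes $M:=S-S_0-\kappa(1)\int_0^\cdot S_{t-}\,dt$ and $S^2-\kappa(2)\int_0^\cdot S_{t-}^2\,dt$ are martingales, and $M$ is square-integrable. From $[M,M]=[S,S]=S^2-S_0^2-2\int_0^\cdot S_{t-}\,dS_t$ we obtain $\langle M,M\rangle=\sigma^2\int_0^\cdot S_{t-}^2\,dt$.

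Suppose that $\theta S_-\in\mathcal L$. Then $G(\theta)=\int_0^\cdot\theta_t\,dM_t+\kappa(1)\int_0^\cdot\theta_tS_{t-}\,dt$ is well defined. Itô's isometry and the Cauchy–Schwarz inequality give $G(\theta)\in\mathcal H^2$ and (10).

Conversely, suppose that $G(\theta)=M'+A'\in\mathcal H^2$. Then

$$\sigma^2\int_0^TE(\theta_t^2S_{t-}^2)\,dt=E\big([G(\theta),G(\theta)]_T\big)\le2E\big([M',M']_T+\operatorname{var}(A')_T^2\big)<\infty.\qquad\square$$

For $(c,\theta)\in\mathbb R\times\Theta$, put

$$W:=c+G(\theta),\qquad p:=\theta S_-,\qquad u:=p+\lambda W_-. \tag{11}$$

With $k:=\kappa(1)^2/\sigma^2=\lambda^2\sigma^2$, we equip $\mathcal K:=\mathbb R\times\mathcal L$ with the inner product

$$\langle x,x'\rangle:=e^{-kT}cc'+\sigma^2\int_0^Te^{-k(T-t)}E(u_tu_t')\,dt$$

for $x=(c,u)$ and $x'=(c',u')$, extended bilinearly to complex pairs. This is the $L^2$-space of a finite measure on the predictable sets of $\Omega\times(0,T]$, with one extra atom for $c$.

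LEMMA 3.2. *The map $(c,\theta)\mapsto(c,u)$ is a linear bijection from $\mathbb R\times\Theta$ onto $\mathcal K$.*

PROOF. By Lemma 3.1, $\theta\mapsto p$ is a bijection from $\Theta$ onto $\mathcal L$. We have $u=\lambda c+(I+\lambda K)p$, where $(Kp)_t:=G_{t-}(p/S_-)$. For $\varrho>0$, (10) yields

$$\int_0^Te^{-\varrho t}E\big((Kp)_t^2\big)\,dt\le\frac C\varrho\int_0^Te^{-\varrho t}E(p_t^2)\,dt.$$

If $\varrho>\lambda^2C$, then $\lambda K$ has norm less than one for an equivalent norm on $\mathcal L$. Hence $I+\lambda K$ is invertible. □

Define $U:\mathcal K\to L^2(P)$ by $Ux:=W_T$. For $z\in\Sigma$, let

$$\delta(z):=\gamma(z)+\lambda=\frac{\kappa(z+1)-\kappa(z)}{\sigma^2},\qquad x(z):=\Big(S_0^ze^{\eta(z)T},\ \big(\delta(z)e^{\eta(z)(T-t)}S_{t-}^z\big)_{t\in(0,T]}\Big).$$

For fixed $z$, the pair $x(z)$ is square-integrable because $E(|S_t^z|^2)$ is bounded in $t$.

PROPOSITION 3.1. *For $x\in\mathcal K$ and $z\in\Sigma$,*

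$$E((Ux)^2)=\|x\|^2,\qquad E(S_T^z\,Ux)=\langle x(z),x\rangle.$$

PROOF. *Step* 1. We claim that $v(t):=E(W_t^2)$ and $w(t):=E(W_tS_t^z)$ satisfy

$$v(t)=c^2+\int_0^tE\big(2\kappa(1)W_sp_s+\sigma^2p_s^2\big)\,ds, \tag{12}$$

$$w(t)=cS_0^z+\int_0^t\big(\kappa(z)w(s)+\sigma^2\delta(z)E(p_sS_s^z)\big)\,ds. \tag{13}$$

First let $\theta$ be a step strategy. This means that on each interval $(t_0,t_1]$ of a finite deterministic partition, $\theta$ equals a bounded $\mathcal F_{t_0}$-measurable variable $\zeta$. On $[t_0,t_1]$ we have $W_t=B+\zeta S_t$, where the cash position $B:=W_{t_0}-\zeta S_{t_0}$ is square-integrable and $\mathcal F_{t_0}$-measurable. Thus

$$W_t^2=B^2+2B\zeta S_t+\zeta^2S_t^2,\qquad W_tS_t^z=BS_t^z+\zeta S_t^{z+1}.$$

Each term on the right is an $\mathcal F_{t_0}$-measurable variable times a power $S_t^y$. By (9), differentiating its expectation in $t$ multiplies that expectation by $\kappa(y)$. Therefore

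$$v'(t)=2\kappa(1)E(B\zeta S_t)+\kappa(2)E(\zeta^2S_t^2),\qquad w'(t)=\kappa(z)E(BS_t^z)+\kappa(z+1)E(\zeta S_t^{z+1}).$$

Inserting $B=W_t-\zeta S_t$ and integrating gives (12) and (13).

The sets $A\times(t_0,t_1]$ with $A\in\mathcal F_{t_0}$ generate the predictable $\sigma$-field. So step strategies are dense in the $L^2$-space of the finite measure $S_{t-}^2\,P(d\omega)\,dt$, which is $\Theta$. By (10) and the Cauchy–Schwarz inequality, both sides of (12) and (13) are continuous on this space. The claim follows for all $\theta\in\Theta$.

*Step* 2. Substitute $p=u-\lambda W_-$. Since $\kappa(1)=\lambda\sigma^2$, we have

$$2\kappa(1)W_-p+\sigma^2p^2=\sigma^2u^2-kW_-^2,\qquad \kappa(z)-\lambda\sigma^2\delta(z)=\eta(z)-k.$$

Hence the absolutely continuous functions $v$ and $w$ satisfy, for almost all $t$,

$$v'(t)=-kv(t)+\sigma^2E(u_t^2),\qquad w'(t)=(\eta(z)-k)w(t)+\sigma^2\delta(z)E(u_tS_{t-}^z).$$

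Solving these equations with $v(0)=c^2$ and $w(0)=cS_0^z$ gives $v(T)=\|x\|^2$ and $w(T)=\langle x(z),x\rangle$. □

PROOF OF THEOREM 3.1. By Proposition 3.1, Lemma A.1 applies with $Y(z)=S_T^z$. Thus $(H_0,\hat u):=\int x(z)\,\Pi(dz)$ converges absolutely almost everywhere and belongs to $\mathcal K$.

We first express $\hat u$ through $H_t$ and $\xi_t$. Keeping only the first component of $x(z)$ in the bound $\|x(z)\|^2\le E(|S_T^z|^2)$ from Lemma A.1 gives

$$2\Re(\eta(z))\le k+\kappa(2\Re(z)).$$

So $\Re(\eta)$ is bounded above on $\Sigma$. By dominated convergence, $F(t,s):=\int s^ze^{\eta(z)(T-t)}\,\Pi(dz)$ is continuous on $[0,T]\times(0,\infty)$. Hence $H_t=F(t,S_t)$ is well defined and càdlàg, with $H_{t-}=F(t,S_{t-})$. As $\delta=\gamma+\lambda$, the integral for $\xi_t$ converges absolutely wherever the one for $\hat u_t$ does, and

$$\hat u=\xi S_-+\lambda H_-.$$

Absolute convergence of $\xi_t$ is equivalent to $\int|\gamma(z)|e^{\Re(\eta(z))(T-t)}\,|\Pi|(dz)<\infty$. This condition holds for almost all $t$ and passes to earlier times because $\Re(\eta)$ is bounded above. It therefore holds for every $t<T$.

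The identity in Lemma A.1 now reads

$$E\big((c+G_T(\theta)-H)^2\big)=J+e^{-kT}(c-H_0)^2+\sigma^2\int_0^Te^{-k(T-t)}E\big((u_t-\xi_tS_{t-}-\lambda H_{t-})^2\big)\,dt \tag{14}$$

for all $(c,\theta)\in\mathbb R\times\Theta$, where $J:=\iint\big(E(S_T^{y+z})-\langle x(y),x(z)\rangle\big)\Pi(dy)\Pi(dz)$. By Lemma 3.2, for each $c$ exactly one admissible strategy makes the time integral in (14) vanish. By (11), it vanishes precisely when $\theta$ solves (8) with $c$ in place of $V_0$. The remaining term is smallest for $c=H_0$ and for no other $c$. □

PROOF OF THEOREM 3.2. By (14), the minimum is $J$. Write $\alpha=\alpha(y,z)$ and $\Gamma:=\int_0^Te^{\alpha(T-t)+\kappa(y+z)t}\,dt$. Then

$$\langle x(y),x(z)\rangle=S_0^{y+z}\big(e^{\alpha T}+\sigma^2\delta(y)\delta(z)\Gamma\big),\qquad e^{\kappa(y+z)T}-e^{\alpha T}=(\kappa(y+z)-\alpha)\Gamma.$$

The integrand of $J$ is therefore $S_0^{y+z}\big(\kappa(y+z)-\alpha-\sigma^2\delta(y)\delta(z)\big)\Gamma$. Adding the two identities

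$$\alpha=\kappa(y)+\kappa(z)-\kappa(1)(\gamma(y)+\gamma(z))-k,$$

$$\sigma^2\delta(y)\delta(z)=\sigma^2\gamma(y)\gamma(z)+\kappa(1)(\gamma(y)+\gamma(z))+k$$

shows that it equals $S_0^{y+z}\beta(y,z)\Gamma=J_0(y,z)$. □

REMARK 3.1. Equation (8) involves only the combination $\xi S_-+\lambda H_-$, which is real by Lemma A.1. The two terms are also real separately. Indeed, $F(T,\cdot)=f$, and for $t<T$ the number $F(t,s)$ is the optimal endowment for horizon $T-t$ and initial price $s$. The same argument applies in discrete time.

REMARK 3.2. As in [10], Theorem 3.3, the feedback equation can be solved by variation of constants. Let $\widetilde X:=\int_0^\cdot S_{t-}^{-1}\,dS_t$, and suppose that almost surely $\lambda\Delta\widetilde X$ never equals $1$. Put $Z:=\mathcal E(-\lambda\widetilde X)$ and $Q:=\widetilde X+\int_0^\cdot\lambda(1-\lambda\Delta\widetilde X_t)^{-1}\,d[\widetilde X,\widetilde X]_t$. Then

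$$G_t(\phi)=Z_t\int_0^t\frac{\xi_sS_{s-}+\lambda(H_{s-}-V_0)}{Z_{s-}}\,dQ_s.$$

Indeed, $Q-\lambda[\widetilde X,Q]=\widetilde X$. Integration by parts therefore shows that the right-hand side solves the linear equation $dG=(\xi S_-+\lambda(H_--V_0)-\lambda G_-)\,d\widetilde X$ with $G_0=0$. By (8), the unique solution of this equation is $G(\phi)$. In the arXiv version of [10], the term $\lambda(H_{s-}-V_0)$ is printed with the opposite sign.

## APPENDIX: PROJECTION ON THE RANGE OF AN ISOMETRY

The following lemma combines Bessel's inequality, Fubini's theorem and the theorem of Pythagoras. Let $\nu$ be a finite measure and $\mathcal K$ the real space $L^2(\nu)$. For complex functions we write $\langle x,x'\rangle:=\int xx'\,d\nu$ and $\|x\|^2:=\int|x|^2\,d\nu$. The total variation of $\Pi$ is denoted by $|\Pi|$.

LEMMA A.1. *Let $U:\mathcal K\to L^2(P)$ be a linear isometry. For $z\in\Sigma$, let $Y(z)$ and $x(z)$ be complex functions that are square-integrable for $P$ and $\nu$, respectively, and jointly measurable in $z$ and their own argument. Suppose that $\sup_zE(|Y(z)|^2)<\infty$, that $H:=\int Y(z)\,\Pi(dz)$ is real, and that*

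$$E(Y(z)\,Ux)=\langle x(z),x\rangle\qquad\text{for all }x\in\mathcal K,\ z\in\Sigma. \tag{A.1}$$

*Then the following statements hold.*

1. *$\|x(z)\|^2\le E(|Y(z)|^2)$ for all $z\in\Sigma$.*
2. *The integral $\hat x:=\int x(z)\,\Pi(dz)$ converges absolutely $\nu$-almost everywhere, and $\hat x\in\mathcal K$. In particular, $\hat x$ is real.*
3. *For all $x\in\mathcal K$,*

$$E\big((Ux-H)^2\big)=\|x-\hat x\|^2+\iint\Big(E\big(Y(y)Y(z)\big)-\langle x(y),x(z)\rangle\Big)\,\Pi(dy)\Pi(dz).$$

PROOF. Take real parts in (A.1) with $x=\Re(x(z))$. This gives

$$\|x\|^2=E\big(\Re(Y(z))\,Ux\big)\le\|\Re(Y(z))\|_{L^2(P)}\|x\|,$$

so $\|\Re(x(z))\|\le\|\Re(Y(z))\|_{L^2(P)}$. The imaginary parts are treated in the same way, and statement 1 follows.

By Tonelli's theorem, the Cauchy–Schwarz inequality and statement 1,

$$\int\Big(\int|x(z)|\,|\Pi|(dz)\Big)^2d\nu\le\Big(\int\|x(z)\|\,|\Pi|(dz)\Big)^2<\infty.$$

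The analogous bound holds for $Y$. Thus $\hat x$ and $H$ are well defined and square-integrable, and Fubini's theorem applies to all the integrals below.

Integrating (A.1) against $\Pi$ yields $E(H\,Ux)=\langle\hat x,x\rangle$ for all $x\in\mathcal K$. The left-hand side is real, so $\hat x$ is real. This proves statement 2.

Finally,

$$E\big((Ux-H)^2\big)=\|x\|^2-2\langle\hat x,x\rangle+E(H^2)=\|x-\hat x\|^2+E(H^2)-\langle\hat x,\hat x\rangle.$$

Writing the last two terms as double integrals gives statement 3. □

## REFERENCES

[1] ČERNÝ, A. (2004). Dynamic programming and mean-variance hedging in discrete time. *Appl. Math. Finance* **11** 1–25.

[2] ČERNÝ, A. (2007). Optimal continuous-time hedging with leptokurtic returns. *Math. Finance* **17** 175–203.

[3] ČERNÝ, A., CZICHOWSKY, C. and KALLSEN, J. (2024). Numeraire-invariant quadratic hedging and mean–variance portfolio allocation. *Math. Oper. Res.* **49** 752–781.

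[4] ČERNÝ, A. and KALLSEN, J. (2007). On the structure of general mean-variance hedging strategies. *Ann. Probab.* **35** 1479–1531.

[5] DI NUNNO, G. (2002). Stochastic integral representations, stochastic derivatives and minimal variance hedging. *Stochastics Stochastics Rep.* **73** 181–198.

[6] DUFFIE, D. and RICHARDSON, H. R. (1991). Mean-variance hedging in continuous time. *Ann. Appl. Probab.* **1** 1–15.

[7] FÖLLMER, H. and SONDERMANN, D. (1986). Hedging of non-redundant contingent claims. In *Contributions to Mathematical Economics* (W. Hildenbrand and A. Mas-Colell, eds.) 205–223. North-Holland, Amsterdam.

[8] GOURIÉROUX, C., LAURENT, J. P. and PHAM, H. (1998). Mean-variance hedging and numéraire. *Math. Finance* **8** 179–200.

[9] GOUTTE, S., OUDJANE, N. and RUSSO, F. (2014). Variance optimal hedging for continuous time additive processes and applications. *Stochastics* **86** 147–185. arXiv:1302.1965.

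[10] HUBALEK, F., KALLSEN, J. and KRAWCZYK, L. (2006). Variance-optimal hedging for processes with stationary independent increments. *Ann. Appl. Probab.* **16** 853–885. arXiv:math/0607112.

[11] JACOD, J. and SHIRYAEV, A. N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, Berlin.

[12] JEANBLANC, M., MANIA, M., SANTACROCE, M. and SCHWEIZER, M. (2012). Mean-variance hedging via stochastic control and BSDEs for general semimartingales. *Ann. Appl. Probab.* **22** 2388–2428.

[13] SATO, K. (1999). *Lévy Processes and Infinitely Divisible Distributions*. Cambridge Univ. Press.

[14] SCHWEIZER, M. (1994). Approximating random variables by stochastic integrals. *Ann. Probab.* **22** 1536–1575.

[15] SCHWEIZER, M. (1995). Variance-optimal hedging in discrete time. *Math. Oper. Res.* **20** 1–32.
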